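\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\DblCat}{\mathbf{DblCat}}
\newcommand{\sCat}{\mathbf{Cat}^{\Delta^{op}}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\iso}{\mathsf{iso}}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\Mor}{Mor}

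\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[A Short Construction of Model Structures on $\DblCat$]
{A Short Construction of the Fiore--Paoli--Pronk Model Structures on
Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiore, Paoli, and Pronk that
the diagram Thomason structure and the diagram categorical structure on
simplicial objects in $\Cat$ transfer to small double categories. The
difficulty is to show that the horizontal nerve preserves certain
pushouts. We form these pushouts levelwise in $\Cat$, and observe that
their simplicial sets of objects and of morphisms are built from nerves
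of categories by coproducts and pullbacks. No free double categories,
quotients, or pasting diagrams are needed. From the same calculation we
also obtain the model structures which those authors derive from
Grothendieck topologies and from a 2-monad.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A double category, in the sense of Ehresmann, is a category object in
$\Cat$. Like any category object it has a nerve, and so every homotopy
theory of categories suggests a homotopy theory of double categories.
Fiore, Paoli, and Pronk \cite{FPP} made this precise for the two
standard model structures on $\Cat$, the Thomason structure
\cite{Thomason} and the categorical structure \cite{JT}, \cite{Rezk}.
They proved that in both cases the category $\DblCat$ of small double
categories has a cofibrantly generated model structure whose weak
equivalences and fibrations are detected levelwise by the horizontal
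nerve $N_h\colon\DblCat\to\sCat$ \cite[Theorems 7.13 and 7.17]{FPP}.
Guetta and Moser \cite{GM} have since taken the Thomason case as the
starting point for a double categorical model of
$(\infty,1)$-categories.

Most of the machinery of \cite{FPP} is built for this transfer theorem,
and our purpose is to prove it without that machinery (Theorem
\ref{main}). Everything depends on one fact, Theorem 10.7 of
\cite{FPP}: the horizontal nerve preserves pushouts along
$\bfA\boxtimes[n]\to\bfB\boxtimes[n]$ when $\bfA\to\bfB$ is a
generating acyclic cofibration of $\Cat$. The original proof first
computes the pushout in $\DblCat$. This requires free double categories
on double derivation schemes, their quotients, a general colimit
formula, and two inductions over subdivided rectangles. The nerve of
the result is then compared with the pushout of the nerves.

We begin at the other end, with the levelwise pushout $Y$ of the
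nerves. Since $N_h$ is fully faithful, it is enough to know that $Y$ is
the horizontal nerve of some double category. This just means that the
two simplicial sets $\Obj Y$ and $\Mor Y$ are nerves of categories. A
calculation in $\Cat$ expresses both of them through coproducts and
pullbacks of nerves, and that finishes the proof (Theorem
\ref{pushout}). We never have to define the horizontal composition in
the pushout, to check an interchange law, or to decide whether two
pastings of squares are equal. Beyond the two model structures on
$\Cat$, the transfer theorem then needs only textbook facts on internal
categories, local presentability, and cofibrant generation.

The ingredients have a history. The formula for pushouts of categories
along Dwyer maps, which we reprove as Lemma \ref{dwyerpushout}, comes
from Fritsch--Latch \cite[Proposition 5.2]{FL}. It is made explicit by
Bohmann, Mazur, Osorno, Ozornova, Ponto, and Yarnall
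\cite[Lemma 2.5]{BMOOPY} and by Schwede
\cite[Construction 1.2]{Schwede}, who use it to commute such pushouts
with fixed points and with certain functor categories. Our argument is
closest to that of Horel \cite[Lemma 4.1]{Horel} for internal
categories in simplicial sets, generalized in \cite[Lemma 5.1]{CH}.
There the closure of nerves under coproducts suffices, because pushouts
of simplicial sets are formed degreewise. In $\Cat$ a pushout creates
new composites, and our point is that pullbacks of nerves account for
them. The pushout theorem of \cite{FPP} is extended to further
inclusions of posets in \cite{GM}, so we claim no novelty for the
generality of Theorem \ref{pushout}.

The other model structures of \cite{FPP} come from three Grothendieck
topologies on $\Cat$ and from a 2-monad, by way of the existence
theorems of Everaert--Kieboom--Van der Linden \cite{EKV} and Lack
\cite{Lack}. As a supplement we construct all of these at once from
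Theorem \ref{pushout}, without those existence theorems, and recover
the coincidences among them (Corollaries \ref{topologies} and
\ref{coincidences}). The factorizations used there are variants of
those in \cite{JT} and \cite{EKV}, and the idea of testing on
projective objects goes back to Quillen \cite[II.4]{Quillen}. We do not
revisit the remaining topics of \cite{FPP}, such as flexible double
categories or the failure of the Reedy structure to transfer.

Section \ref{section:nerves} recalls the horizontal nerve, and Section
\ref{section:transfer} proves the transfer theorem. Section
\ref{section:others} contains the supplement, and is not used
elsewhere. The pushouts are calculated in Section
\ref{section:appendix}, the Appendix, which may be read directly after
Definition \ref{dwyer}.

\section{Double Categories and Their Nerves}\label{section:nerves}

We first fix notation and explain how to recognize a horizontal nerve.
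Sets are regarded as discrete categories, and posets as categories.

\begin{defn}
A \emph{double category} $\bbD=(\bbD_0,\bbD_1)$ is an internal category
in $\Cat$, and a \emph{double functor} is an internal functor. The
internal composition is called \emph{horizontal}. The \emph{horizontal
nerve} $N_h\bbD\in\sCat$ is given by $(N_h\bbD)_0=\bbD_0$ and
\[
(N_h\bbD)_k=\bbD_1\times_{\bbD_0}\cdots\times_{\bbD_0}\bbD_1
\qquad(k\text{ factors}).
\]
\end{defn}

As for internal categories in any category with pullbacks, $N_h$ is
fully faithful, and its essential image consists of those $X$ for which
the Segal maps $X_k\to X_1\times_{X_0}\cdots\times_{X_0}X_1$ are
isomorphisms. We call such an $X$ a \emph{horizontal nerve}. Likewise,
we call a simplicial set a \emph{nerve} if its Segal maps are
bijections, that is, if it is isomorphic to the nerve $N\bfC$ of a
category. Any $X\in\sCat$ has simplicial sets $\Obj X$ and $\Mor X$ of
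objects and morphisms, with source and target maps
$s,t\colon\Mor X\to\Obj X$.

\begin{lem}\label{recognition}
An object $X$ of $\sCat$ is a horizontal nerve if and only if $\Obj X$
and $\Mor X$ are nerves. Nerves are closed under pullbacks and
coproducts of simplicial sets.
\end{lem}

\begin{proof}
The functors $\Obj,\Mor\colon\Cat\to\mathbf{Set}$ preserve pullbacks
and jointly reflect isomorphisms, which gives the first claim. For the
second, $N$ is fully faithful and preserves pullbacks, and it preserves
coproducts because each ordinal $[k]$ is connected.
\end{proof}

For a category $\bfA$ and a simplicial set $S$, we write $\bfA\times S$
for the simplicial object $[k]\mapsto\bfA\times S_k$. The
\emph{external product} $\bfA\boxtimes\bfC$ of two categories is the
double category determined by
\[
N_h(\bfA\boxtimes\bfC)=\bfA\times N\bfC.
\]

\begin{lem}\label{reflective}
The category $\DblCat$ is locally finitely presentable. The functor
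$N_h$ preserves filtered colimits and has a left adjoint $c_h$, and
$c_h(\bfA\times\Delta[n])\cong\bfA\boxtimes[n]$ naturally in $\bfA$.
\end{lem}

\begin{proof}
In a locally finitely presentable category, such as $\sCat$, the
objects orthogonal to a set of maps between finitely presentable
objects form a reflective subcategory which is closed under filtered
colimits and locally finitely presentable \cite[Theorem 1.39]{AR}. Maps
$[0]\times S\to X$ and $[1]\times S\to X$ amount to maps $S\to\Obj X$
and $S\to\Mor X$. So for $e=0,1$ the object $[e]\times S$ is finitely
presentable when $S$ is finite, and the horizontal nerves are the
objects orthogonal to the maps
$[e]\times\mathrm{Sp}[k]\to[e]\times\Delta[k]$, where $k\geq2$ and
$\mathrm{Sp}[k]$ is the union of the edges $\{i,i+1\}$. The last claim
holds because the counit of $c_h\dashv N_h$ is invertible.
\end{proof}

\section{Model Structures Transferred from $\sCat$}
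\label{section:transfer}

After recalling the model structures to be transferred and Kan's
criterion, we prove the main theorem.

\subsection{The Two Model Structures on $\Cat$}

In the \emph{Thomason structure} \cite{Thomason}, the weak equivalences
and fibrations are the functors which $\Ex^2N$ takes to weak
equivalences and Kan fibrations. It is cofibrantly generated by the
inclusions $c\Sd^2K\to c\Sd^2\Delta[m]$, with $K=\partial\Delta[m]$ for
the cofibrations and $K=\Lambda^k[m]$ for the acyclic cofibrations.
Here $c\Sd^2\Delta[m]$ is the poset of nonempty chains of nonempty
faces of $\Delta[m]$, ordered by inclusion, and $c\Sd^2K$ consists of
the chains all of whose members lie in $K$.

In the \emph{categorical structure} \cite{JT}, \cite{Rezk}, the weak
equivalences are the equivalences of categories and the fibrations are
the isofibrations. It is cofibrantly generated, and its one generating
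acyclic cofibration is the inclusion $\{1\}\to\bfI=\{0\cong1\}$.

We need a single property of Thomason's generators. It is the case of
posets of his notion of Dwyer map.

\begin{defn}\label{dwyer}
The inclusion of a full subposet $\bfA\subseteq\bfB$ is a \emph{Dwyer
inclusion} if $\bfA$ is downward closed and, for each $b\in\bfB$, the
set $\{a\in\bfA\mid a\leq b\}$ is either empty or has a greatest
element $rb$.
\end{defn}

\begin{examp}\label{generators}
For any subcomplex $K\subseteq\Delta[m]$, the inclusion
$c\Sd^2K\subseteq c\Sd^2\Delta[m]$ is a Dwyer inclusion. A subchain of
a chain in $K$ is in $K$, and $rb$ consists of those members of the
chain $b$ which lie in $K$, provided there are any.
\end{examp}

\subsection{Diagram Structures and Kan's Criterion}

A cofibrantly generated model structure on $\Cat$ induces a cofibrantly
generated \emph{diagram structure} on $\sCat$ with levelwise weak
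equivalences and fibrations. Its generating (acyclic) cofibrations are
the maps $\bfA\times\Delta[n]\to\bfB\times\Delta[n]$, where $n\geq0$
and $\bfA\to\bfB$ is a generating (acyclic) cofibration of $\Cat$
\cite[Theorem 11.6.1]{Hirschhorn}. Recall that a \emph{relative
$J$-cell complex} is a transfinite composite of pushouts of maps in
$J$.

\begin{thm}[Kan, {\cite[Theorem 11.3.2]{Hirschhorn}}]\label{Kan}
Let $\mathbf{M}$ be a cofibrantly generated model category with
generating sets $I$ of cofibrations and $J$ of acyclic cofibrations.
Let $R\colon\mathbf{N}\to\mathbf{M}$ have a left adjoint $L$, where
$\mathbf{N}$ is complete and cocomplete and all its objects are small.
If $R$ takes relative $LJ$-cell complexes to weak equivalences, then
$LI$ and $LJ$ cofibrantly generate a model structure on $\mathbf{N}$
whose weak equivalences and fibrations are the maps that $R$ takes to
such.
\end{thm}

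\subsection{Transfer of Both Diagram Structures}

\begin{thm}[Theorems 7.13 and 7.17 of \cite{FPP}]\label{main}
Give $\Cat$ either the Thomason structure or the categorical structure.
Then $\DblCat$ has a cofibrantly generated model structure whose weak
equivalences and fibrations are the double functors that $N_h$ takes to
levelwise weak equivalences and levelwise fibrations. The generating
(acyclic) cofibrations are the maps
$\bfA\boxtimes[n]\to\bfB\boxtimes[n]$, where $n\geq0$ and $\bfA\to\bfB$
is a generating (acyclic) cofibration of $\Cat$.
\end{thm}

\begin{proof}
We use Theorem \ref{Kan} with $L=c_h$ and $R=N_h$. By Lemma
\ref{reflective}, $\DblCat$ is complete and cocomplete, its objects are
small, and $c_hI$ and $c_hJ$ are the stated sets of maps. Every
generating acyclic cofibration of $\Cat$ is a Dwyer inclusion or is
$\{1\}\to\bfI$. Hence $N_h$ takes a pushout of a map in $c_hJ$ to a
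pushout of a map in $J$, by Theorem \ref{pushout}. As $N_h$ preserves
filtered colimits, it takes relative $c_hJ$-cell complexes to relative
$J$-cell complexes, and these are acyclic cofibrations.
\end{proof}

\section{Model Structures from Topologies and from a 2-Monad}
\label{section:others}

We now show that the remaining model structures of \cite{FPP} are
instances of one construction, which uses the case $\{1\}\to\bfI$ of
Theorem \ref{pushout} with the two directions exchanged.

\subsection{Testing on a Class of Categories}

For a category $\bfP$, the functor $\Cat(\bfP,-)$ takes a double
category $\bbD$ to an ordinary category $\bbD(\bfP)$, whose objects and
morphisms are the functors $\bfP\to\bbD_0$ and $\bfP\to\bbD_1$. A
functor $u\colon\bfQ\to\bfP$ induces
$u^*\colon\bbD(\bfP)\to\bbD(\bfQ)$. Passing to nerves shows that
\begin{equation}\label{test}
\DblCat(\bfP\boxtimes\bfC,\bbD)\cong\Cat(\bfC,\bbD(\bfP)).
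\end{equation}
The \emph{transpose} $\bbD^t$ exchanges the horizontal and vertical
directions. Thus $\Obj N_h(\bbD^t)=N\bbD_0$ and
$\Mor N_h(\bbD^t)=N\bbD_1$, and
$(\bfP\boxtimes\bfC)^t=\bfC\boxtimes\bfP$.

A double functor $F\colon\bbA\to\bbB$ is \emph{fully faithful} if
\[
(s,F_1,t)\colon\bbA_1\to
\bbA_0\times_{\bbB_0}\bbB_1\times_{\bbB_0}\bbA_0
\]
is invertible. In that case every $F(\bfP)$ is fully faithful.
Conversely, it suffices that $F([1])$ be so, since a functor which is
bijective on morphisms is invertible. The pullback in the definition
gives two standard facts.
\begin{itemize}
\item[(a)] Every functor $g\colon\bfC\to\bbB_0$ is the object part of a
fully faithful double functor $g^*\bbB\to\bbB$.
\item[(b)] If $F$ is fully faithful, the lifts of a double functor $G$
through $F$ correspond bijectively to the lifts of $G_0$ through $F_0$.
\end{itemize}
Let $\iso(\bbB)_1\subseteq\bbB_1$ consist of the horizontally
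invertible morphisms and squares, and let
$\Pi_F=\bbA_0\times_{\bbB_0}\iso(\bbB)_1$ be the pullback along the
target. A functor $\bfP\to\Pi_F$ is a pair $(a,\beta)$, where
$a\in\bbA(\bfP)$ and $\beta\colon b\to Fa$ is an isomorphism in
$\bbB(\bfP)$.

\begin{thm}\label{projective}
Let $\cP$ be a class of small categories containing $[1]$. Call a
functor $g$ a \emph{$\cP$-cover} if $\Cat(\bfP,g)$ is surjective for
all $\bfP\in\cP$, and suppose that every small category receives a
$\cP$-cover from a member of $\cP$. Then $\DblCat$ has a model
structure in which $F$ is a weak equivalence (respectively fibration)
exactly when $F(\bfP)$ is an equivalence (respectively isofibration)
for all $\bfP\in\cP$.
\end{thm}

\begin{proof}
The acyclic fibrations are the fully faithful $F$ such that $F_0$ is a
$\cP$-cover. Define the cofibrations by the left lifting property with
respect to these. The retract and 2-out-of-3 axioms are clear, and
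limits and colimits exist by Lemma \ref{reflective}. Let
$F\colon\bbA\to\bbB$ be any double functor.

Choose a $\cP$-cover $e\colon\bfP\to\bbB_0$ with $\bfP\in\cP$, and put
$g=(F_0,e)\colon\bbA_0\amalg\bfP\to\bbB_0$. By (a) and (b), $F$ factors
as $\bbA\to g^*\bbB\to\bbB$, and the second map is an acyclic
fibration. The first is a cofibration by (b), because its object part
$\bbA_0\to\bbA_0\amalg\bfP$ lifts against $\cP$-covers.

For the other factorization, choose a $\cP$-cover
$(a,\beta)\colon\bfP\to\Pi_F$ with $\bfP\in\cP$. Let
$j\colon\bbA\to\bbM$ be the pushout of
$\bfP\boxtimes\{1\}\to\bfP\boxtimes\bfI$ along $a$. By \eqref{test},
$j$ lifts against all fibrations, and it universally adjoins an
isomorphism $\theta\colon y\to ja$ in $\bbM(\bfP)$. So there is
$p\colon\bbM\to\bbB$ with $pj=F$ and $p\theta=\beta$. Formula
\eqref{Yiso}, applied to the transposed pushout, says that $j$ has a
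fully faithful retraction. Hence $j$ is a weak equivalence.

To see that $p$ is a fibration, let $\bfQ\in\cP$, let $x\in\bbM(\bfQ)$,
and let $\gamma$ be an isomorphism with target $px$. As $j(\bfQ)$ is an
equivalence, there is an isomorphism $\xi\colon x\to ja'$. The pair
$(a',p\xi\circ\gamma)$ is a functor $\bfQ\to\Pi_F$, so it equals
$(u^*a,u^*\beta)$ for some $u\colon\bfQ\to\bfP$. Then
$\xi^{-1}\circ u^*\theta$ is an isomorphism with target $x$ which lifts
$\gamma$.

Finally, if $F$ is an acyclic cofibration, then $p$ is an acyclic
fibration. Thus $F$ is a retract of $j$, and lifts against all
fibrations.
\end{proof}

Both factorizations are functorial when the covers can be chosen
functorially, as they can in the examples below.

\subsection{The Three Topologies}

Each topology $\cT$ on $\Cat$ considered in \cite[Section 8]{FPP} has a
basis whose covering families are single functors. We list these basic
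covers together with a class $\cP$.
\begin{center}
\smallskip
\begin{tabular}{l|l|l}
$\cT$ & basic covers & $\cP$\\ \hline
$\tau$ & surjective on nerves & coproducts of ordinals $[n]$\\
$\tau'$ & surjective on objects and full & free categories on graphs\\
$\tau_{triv}$ & isomorphisms & all small categories
\end{tabular}
\smallskip
\end{center}
A functor is \emph{$\cT$-epi} if the map it represents is locally
surjective. Since basic covers are stable under pullback, this means
that some basic cover of its codomain factors through it. Following
\cite{EKV}, a double functor $F\colon\bbA\to\bbB$ is a
\emph{$\cT$-equivalence} if it is fully faithful and the source functor
$\Pi_F\to\bbB_0$ is $\cT$-epi. It is a \emph{$\cT$-fibration} if
$(t,F_1)\colon\iso(\bbA)_1\to\Pi_F$ is $\cT$-epi.

\begin{cor}\label{topologies}
In each of the three cases, the $\cT$-equivalences and $\cT$-fibrations
are the weak equivalences and fibrations of a model structure on
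$\DblCat$, namely the one associated to $\cP$.
\end{cor}

\begin{proof}
Basic covers are $\cP$-covers; for $\tau'$, lift first the vertices of
the graph and then its edges. So every $\cT$-epi is a $\cP$-cover.
Each category $\bfC$ has a basic cover by a member of $\cP$: take
respectively $\coprod_n\coprod_{[n]\to\bfC}[n]$, the free category on
the underlying graph of $\bfC$, and $\bfC$ itself. This cover factors
through any $\cP$-cover of $\bfC$, so every $\cP$-cover is $\cT$-epi.
Now Theorem \ref{projective} applies. Its classes are the required
ones, since $\Cat(\bfP,-)$ takes $\Pi_F\to\bbB_0$ to a surjection
exactly when $F(\bfP)$ is essentially surjective, and takes
$\iso(\bbA)_1\to\Pi_F$ to a surjection exactly when $F(\bfP)$ is an
isofibration.
\end{proof}

\subsection{Coincidences}

Let $\cK$ be the 2-category of internal categories in $\Cat$ or in
directed graphs, and regard double categories as objects of $\cK$. Call
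$F$ a weak equivalence (respectively fibration) if $\cK(E,F)$ is an
equivalence (respectively isofibration) for all $E\in\cK$. For $\Cat$
these classes define the \emph{trivial structure} of \cite{Lack}. For
graphs they define the \emph{algebra structure} of \cite{Lack} for the
2-monad on $\cK$ whose algebras are double categories.

\begin{cor}\label{coincidences}
The $\tau$-structure is the transpose of the categorical case of
Theorem \ref{main}. The $\tau_{triv}$-structure is the trivial
structure, and the $\tau'$-structure is the algebra structure.
\end{cor}

\begin{proof}
The first claim holds because $\bbD([k])=N_h(\bbD^t)_k$, and
equivalences and isofibrations are closed under products.

For the others, the functors $\cK(E,F)$ with $E$ a discrete internal
category are precisely the $F(\bfP)$ with $\bfP\in\cP$. So we must show
that it suffices to test on discrete $E$. Given any $E$, regard $E_0$
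as discrete. An internal functor can be conjugated by any isomorphism
of its object part, so restriction $\cK(E,\bbD)\to\cK(E_0,\bbD)$ lifts
isomorphisms with given target uniquely. Therefore $\cK(E,F)$ is an
isofibration if $\cK(E_0,F)$ is. If $F$ is a $\cT$-equivalence, then it
is fully faithful, and $\cK(E,F)$ is the pullback of $\cK(E_0,F)$ along
restriction. On objects this is (b), which holds equally in $\cK$; on
morphisms it holds because $F$ reflects the naturality equation. A
pullback of an equivalence along an isofibration is an equivalence.
\end{proof}

\section{Appendix: Pushouts of Horizontal Nerves}
\label{section:appendix}

It remains to prove the pushout theorem. We start with two calculations
in $\Cat$. Fix an inclusion $\bfA\subseteq\bfB$. An \emph{attaching
datum} consists of a category $\bfD$, a set $S$, and a functor
$F\colon\bfA\times S\to\bfD$, which we write as a family of functors
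$F_x\colon\bfA\to\bfD$ for $x\in S$. A morphism of attaching data is a
pair $\varphi\colon\bfD\to\bfD'$, $\psi\colon S\to S'$ with
$\varphi F_x=F'_{\psi x}$. The pushout
\[
\xymatrix{\bfA\times S\ar[r]^-F\ar[d] & \bfD\ar[d]\\
\bfB\times S\ar[r]_-G & \bfE}
\]
is a functor of the attaching datum.

\begin{lem}\label{dwyerpushout}
Let $\bfA\subseteq\bfB$ be a Dwyer inclusion. Let $\bfV$ be the poset
$\bfB\setminus\bfA$, and $W$ the set of its elements which lie above
some element of $\bfA$. Then, naturally in the attaching datum,
\begin{align*}
\Obj\bfE&\cong\Obj\bfD\amalg(\Obj\bfV\times S),\\
\Mor\bfE&\cong\Mor\bfD\amalg(\Mor\bfV\times S)\amalg
\coprod_{v\in W}\Mor\bfD\times_{\Obj\bfD}S,
\end{align*}
where the pullback indexed by $v$ consists of the pairs $(f,x)$ with
$t(f)=F_x(rv)$.
\end{lem}

\begin{proof}
Note that if $v\in W$ and $v\leq w$, then $w\in W$ and $rv\leq rw$. We
construct $\bfE$ from $\bfD\amalg(\bfV\times S)$ by adding a morphism
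$\langle f,v,x\rangle\colon d\to(v,x)$ for each $v\in W$, $x\in S$, and
$f\colon d\to F_x(rv)$ in $\bfD$. No two new morphisms are composable,
and we compose them with the old ones by
\begin{align*}
\langle f,v,x\rangle\circ g&=\langle fg,v,x\rangle,\\
(v\leq w,x)\circ\langle f,v,x\rangle
&=\langle F_x(rv\leq rw)\circ f,w,x\rangle.
\end{align*}
This is associative and unital because $F_x$ is a functor. Let
$G_x\colon\bfB\to\bfE$ be $F_x$ on $\bfA$ and $(-,x)$ on $\bfV$. Since
$\bfA$ is downward closed, the remaining morphisms of $\bfB$ are the
$a\leq v$ with $a\in\bfA$ and $v\in W$, and we put
$G_x(a\leq v)=\langle F_x(a\leq rv),v,x\rangle$. The two composition
rules show that $G_x$ is a functor, and that
\begin{equation}\label{factor}
\langle f,v,x\rangle=G_x(rv\leq v)\circ f.
\end{equation}

Suppose that $H\colon\bfD\to\bfZ$ and $K_x\colon\bfB\to\bfZ$ satisfy
$K_x|_{\bfA}=HF_x$. A functor $L\colon\bfE\to\bfZ$ with $L|_{\bfD}=H$
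and $LG_x=K_x$ is prescribed on $\bfD\amalg(\bfV\times S)$, and
\eqref{factor} forces
\[
L\langle f,v,x\rangle=K_x(rv\leq v)\circ Hf.
\]
This assignment clearly respects the first composition rule. It
respects the second because
\[
K_x(v\leq w)\circ K_x(rv\leq v)=K_x(rw\leq w)\circ HF_x(rv\leq rw).
\]
Moreover $LG_x(a\leq v)=K_x(rv\leq v)\circ K_x(a\leq rv)=K_x(a\leq v)$.
Thus $\bfE$ is the pushout.

The functor induced by a morphism $(\varphi,\psi)$ of attaching data is
$\varphi$ on $\bfD$ and $1\times\psi$ on $\bfV\times S$. By
\eqref{factor} it sends $\langle f,v,x\rangle$ to
$\langle\varphi f,v,\psi x\rangle$. This proves naturality.
\end{proof}

\begin{lem}\label{isopushout}
For the inclusion $\{1\}\subseteq\bfI$, the retraction
$\rho\colon\bfE\to\bfD$ induced by $\bfI\to\{1\}$ is fully faithful.
Naturally in the attaching datum,
\begin{align*}
\Obj\bfE&\cong\Obj\bfD\amalg S,\\
\Mor\bfE&\cong\Obj\bfE\times_{\Obj\bfD}\Mor\bfD
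\times_{\Obj\bfD}\Obj\bfE,
\end{align*}
where the second bijection is $(s,\rho,t)$.
\end{lem}

\begin{proof}
Here each $F_x$ is an object of $\bfD$. Construct $\bfE$ with objects
$\Obj\bfD\amalg S$ by putting $\rho d=d$, $\rho x=F_x$, and
$\bfE(e,e')=\bfD(\rho e,\rho e')$. The identity of $\rho e$ gives an
isomorphism $\theta_e\colon e\to\rho e$, and the $\theta_x$ define $G$.
The morphism $e\to e'$ given by $f\colon\rho e\to\rho e'$ equals
$\theta_{e'}^{-1}f\theta_e$.

A cocone consists of a functor $H\colon\bfD\to\bfZ$ and isomorphisms
$\kappa_x$ with targets $HF_x$. Put $\kappa_d=1_{Hd}$. Then
$\theta_{e'}^{-1}f\theta_e\mapsto\kappa_{e'}^{-1}(Hf)\kappa_e$ is the
unique functor which extends $H$ and sends each $\theta_x$ to
$\kappa_x$. So $\bfE$ is the pushout. Both bijections are natural,
since $\rho$ and the two maps into the pushout are.
\end{proof}

The next theorem contains Theorem 10.7 of \cite{FPP}, by Example
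\ref{generators}.

\begin{thm}\label{pushout}
Let $\bfA\subseteq\bfB$ be a Dwyer inclusion or the inclusion
$\{1\}\subseteq\bfI$, and let $\bfC$ be any small category. Then $N_h$
preserves every pushout in $\DblCat$ of the form
\[
\xymatrix{\bfA\boxtimes\bfC\ar[r]^-F\ar[d] & \bbD\ar[d]\\
\bfB\boxtimes\bfC\ar[r] & \bbP\rlap{\,.}}
\]
\end{thm}

\begin{proof}
Put $X=N_h\bbD$ and $S=N\bfC$, and let $Y$ be the pushout of
$\bfB\times S\leftarrow\bfA\times S\to X$ in $\sCat$. Then $Y_k$ is the
pushout associated to the attaching datum $(X_k,S_k,(N_hF)_k)$, and the
simplicial operators of $Y$ are induced by morphisms of attaching data.
The natural bijections of Lemmas \ref{dwyerpushout} and
\ref{isopushout} therefore give isomorphisms of simplicial sets. For a
Dwyer inclusion they read
\begin{equation}\label{Ydwyer}
\begin{aligned}
\Obj Y&\cong\Obj X\amalg\coprod_{\Obj\bfV}S,\\
\Mor Y&\cong\Mor X\amalg\coprod_{\Mor\bfV}S\amalg
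\coprod_{v\in W}\Mor X\times_{\Obj X}S,
\end{aligned}
\end{equation}
and for $\{1\}\subseteq\bfI$ they read
\begin{equation}\label{Yiso}
\begin{aligned}
\Obj Y&\cong\Obj X\amalg S,\\
\Mor Y&\cong\Obj Y\times_{\Obj X}\Mor X\times_{\Obj X}\Obj Y.
\end{aligned}
\end{equation}
Now $\Obj X$, $\Mor X$, and $S$ are nerves. By Lemma \ref{recognition},
so are $\Obj Y$ and $\Mor Y$, and hence $Y$ is a horizontal nerve. A
fully faithful functor reflects colimits, so the double category with
horizontal nerve $Y$ is the pushout $\bbP$.
\end{proof}

\begin{rmk}
In degrees $0$ and $1$, formulas \eqref{Ydwyer} and \eqref{Yiso} list
the objects, the two kinds of morphisms, and the squares of $\bbP$,
each exactly once. They thus also give the explicit description of
$\bbP$ in \cite[Theorem 10.6]{FPP}. The proof given there appeals to
unique factorization into irreducible morphisms in $c\Sd^2\Delta[m]$.
This property fails for $m\geq2$, since an inclusion of chains
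$\{x\}\subseteq\{x,y,z\}$ factors through both $\{x,y\}$ and $\{x,z\}$.
The argument above shows that it is not needed.
\end{rmk}

\end{document}
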